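\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\diff}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\title{The sharp exponent in the Logvinenko-Sereda theorem for vector-valued functions and application to control theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
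\maketitle

\begin{abstract}
We determine the sharp coefficient in the exponent of the Logvinenko-Sereda theorem in every dimension. Let $X$ be a Banach space, $p\in[1,\infty]$, let $E\subseteq\R^d$ be $(\rho,L)$-thick, and let $f\in L^p(\R^d;X)$ have Fourier support in a box with side lengths $\lambda_1,\dots,\lambda_d$. Then
\[
\|\Eins_E f\|_{L^p(\R^d;X)}\ge \rho^{\frac{L\cdot\lambda}{2\pi}+\frac1p}\Bigl(2+\ln\frac1\rho\Bigr)^{-C_d(1+L\cdot\lambda)}\|f\|_{L^p(\R^d;X)},
\]
and neither $1/(2\pi)$ nor $1/p$ can be lowered. The result extends to arbitrary compact spectra and symmetric convex windows. We also prove a version whose constants do not depend on the dimension. Both estimates improve Kovrijkine's inequality already for $X=\C$. As an application, we show that normally elliptic systems in $L^p(\R^d;X)$ are null-controllable from thick sets for every Banach space $X$ and every $p\in[1,\infty)$.
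\end{abstract}

\section{Introduction}\label{sec:intro}
This paper has two themes. The main one is the size of the constant in the Logvinenko-Sereda theorem for functions with values in a Banach space. The other is a consequence for the control of parabolic systems.

The theorem originates in work of Panejah \cite{Pan}, Kacnel'son \cite{Kac}, and Logvinenko and Sereda \cite{LS}. For $\lambda\in(0,\infty)^d$ put $\Pi_\lambda=\prod_{i=1}^d[-\lambda_i/2,\lambda_i/2]$. Given $\rho\in(0,1]$ and $L\in(0,\infty)^d$, one says that a measurable set $E\subseteq\R^d$ is \emph{$(\rho,L)$-thick} if
\begin{equation}\label{eq:thick}
|E\cap(a+\Pi_L)|\ge\rho\,|\Pi_L|\qquad(a\in\R^d).
\end{equation}
We write $\F$ for the Fourier transform and $\|\cdot\|_p$ for the norm of $L^p(\R^d;X)$. The following quantitative form is due to Kovrijkine \cite{Kov} for $X=\C$, and to Bombach and Tautenhahn \cite[Theorem~3.1]{BT} in general.

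\begin{theorem}\label{thm:old}
There is $C\ge1$, depending only on $d$, such that for every Banach space $X$, every $p\in[1,\infty]$, every $(\rho,L)$-thick set $E$ and every $f\in L^p(\R^d;X)$ with $\spt\F f\subseteq\Pi_\lambda$,
\[
\|\Eins_Ef\|_p\ge(\rho/C)^{C(d+L\cdot\lambda)}\|f\|_p .
\]
\end{theorem}

In the scalar case the constant in \cite[Theorem~3]{Kov} is $(\rho/C^d)^{C(d+L\cdot\lambda)}$ with $C$ absolute. Kovrijkine's method has since been carried over to the torus \cite{EV}, to abstract spectral subspaces \cite{ES} and to the Dunkl transform \cite{ZWD}, among other settings. His estimate is optimal in the sense that the exponent of $\rho$ must grow linearly in $L\cdot\lambda$. The exact factor in front of $L\cdot\lambda$ is discussed in \cite{Kov} and left undetermined: for $d=1$ it is placed between $1/(4\pi)$ and $(1+\e)/2$.

For $d=1$ and $p=\infty$ the value $1/(2\pi)$ can be read off from an extremal theorem for subharmonic functions of Baernstein \cite{Bae} and Fryntov \cite{Fry}, in which equally spaced intervals are the worst thick set. We claim nothing new in that case. This result does not pass to several variables by restriction, since the trace of a thick set on a line need not be thick. For $d\ge2$ we know of no improvement of Theorem~\ref{thm:old} for general thick sets. The closest sharp statement is Beurling's sampling theorem \cite{Beu}, in the form proved by Olevskii and Ulanovskii \cite{OU}. It concerns $p=\infty$ and applies only when $L\cdot\lambda<2\pi$.

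We show in Theorem~\ref{thm:LS} that the exact factor is $1/(2\pi)$ in every dimension, for every $p$ and every $X$. More precisely, the constant in Theorem~\ref{thm:old} can be replaced by
\[
\rho^{\frac{L\cdot\lambda}{2\pi}+\frac1p}\bigl(2+\ln(1/\rho)\bigr)^{-C_d(1+L\cdot\lambda)},
\]
and both coefficients in the power of $\rho$ are best possible by Proposition~\ref{prop:sharp}. The two boxes may moreover be replaced by a compact spectrum and a symmetric convex window. In Theorem~\ref{thm:free} we remove the dimension from Theorem~\ref{thm:old} altogether, at the price of a larger numerical factor in the exponent.

Our application concerns the system
\begin{equation}\label{eq:control}
\partial_ty(t)+A_py(t)=\Eins_Eu(t),\qquad y(0)=y_0\in\mathcal X^p=L^p(\R^d;X),\qquad t\in[0,T],
\end{equation}
with a thick set $E$ and a normally elliptic operator $A_p$ whose coefficients are bounded operators on $X$. The scalar case is treated in \cite{BGST}. In \cite[Theorem~4.10]{BT} it is shown, provided $X'$ has the Radon-Nikodym property, that \eqref{eq:control} is null-controllable for $1<p<\infty$ and approximately null-controllable for $p=1$. Theorem~\ref{thm:control} removes the hypothesis on $X$ and gives exact null-controllability for $p=1$ as well. In particular it covers parameter dependent problems with $X=C[0,1]$, whose dual lacks the Radon-Nikodym property. We construct the control directly by the iteration of Lebeau and Robbiano \cite{LR}, see also \cite{Mar}, and it depends linearly on $y_0$.

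\section{Preliminaries}\label{sec:prelim}
Throughout, $X\neq\{0\}$ is a complex Banach space. For $z\in\C^d$ we put $|z|=\max_j|z_j|$, and $\D^d=\{|z|<1\}$. For sets, $|\cdot|$ is Lebesgue measure. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $d$ and may change between occurrences. We abbreviate
\[
\Lambda=\Lambda(\rho)=2+\ln(1/\rho).
\]
As $\Lambda\ge2$, constant factors can be absorbed into $\Lambda^C$.

A \emph{window} is a compact convex set $Q=-Q\subseteq\R^d$ with non-empty interior. We denote by $|\cdot|_Q$ the norm with unit ball $Q$, and by $Q^\circ=\{\xi:\xi\cdot x\le1\text{ for all }x\in Q\}$ the polar body. A set is \emph{$(\rho,Q)$-thick} if it is measurable and satisfies \eqref{eq:thick} with $Q$ in place of $\Pi_L$. For a non-empty compact set $K\subseteq\R^d$ let
\[
\tau(K,Q)=\max\{(\xi-\tilde\xi)\cdot(x-\tilde x):\xi,\tilde\xi\in K,\ x,\tilde x\in Q\}.
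\]
Thus $\tau(\Pi_\lambda,\Pi_L)=L\cdot\lambda$. A linear change of the variable $x$, together with the dual change of $\xi$, preserves $\rho$, $\tau$ and the quotient $\|\Eins_Ef\|_p/\|f\|_p$. By John's ellipsoid theorem we can therefore arrange that
\begin{equation}\label{eq:john}
[-1/d,1/d]^d\subseteq Q\subseteq[-1,1]^d .
\end{equation}
We fix a function $\psi$ with $\psi(0)=1$ whose Fourier transform is smooth and supported in $[-1/d,1/d]^d$. Under \eqref{eq:john} this cube lies in $Q^\circ$, so that
\begin{equation}\label{eq:psi}
|\psi(z)|\le C(1+|z|)^{-d-2}\e^{|\imag z|_Q}\qquad(z\in\C^d).
\end{equation}

Let $f\in L^p(\R^d;X)$ with $\spt\F f\subseteq K$. Then $f=f*\phi$ whenever $\F\phi\in C_c^\infty(\R^d)$ equals $1$ near $K$. Hence $f$ is bounded and extends to an entire function. The scalar Paley-Wiener estimate, applied to $\langle x^*,f\rangle$ for $x^*\in X'$, gives
\begin{equation}\label{eq:PW}
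\|f(x+\ii y)\|_X\le\|f\|_\infty\exp\Bigl(\max_{\xi\in K}(-\xi\cdot y)\Bigr)\qquad(x,y\in\R^d).
\end{equation}
Next, let $v$ be plurisubharmonic on $\C^d$, and suppose that $v(z)-\mathsf n(\imag z)$ is bounded above for some norm $\mathsf n$ on $\R^d$. The Poisson inequality in the upper half-plane for $\zeta\mapsto v(x+\zeta y)-\mathsf n(y)\imag\zeta$ yields
\begin{equation}\label{eq:poisson}
v(x+\ii y)\le\mathsf n(y)+\int_\R v(x+sy)\frac{\diff s}{\pi(1+s^2)} .
\end{equation}

The following lemma is the one-dimensional fact behind Beurling's theorem, see \cite[Lemma~1]{OU}.

\begin{lemma}\label{lem:beurling}
Let $h\colon\C\to\C$ be entire of exponential type at most $\sigma<\pi/2$, and suppose that $|h(0)|=\sup_\R|h|$. Then $|h(1)|\ge|h(0)|\cos\sigma$.
\end{lemma}

We apply the Schwarz lemma, Harnack's inequality and Schottky's theorem on polydiscs by restricting to complex lines through the origin. Schottky's theorem says that a holomorphic function on $\D$ which omits two given values is bounded on $\frac12\D$ in terms of these values and a bound for its modulus at $0$. Harnack's inequality is used in the following form.

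\begin{lemma}\label{lem:harnack}
Let $h$ be holomorphic and zero-free on $\D^n$, with $|h|\le B$ and $|h(0)|\le\eta\le B/\e$. Then $|h(w)|\le\e\eta$ for $|w|\le1/(2\ln(B/\eta))$.
\end{lemma}
\begin{proof}
The function $\ln(B/|h|)$ is non-negative and pluriharmonic. Therefore $\ln(B/|h(w)|)\ge(1-2|w|)\ln(B/\eta)\ge\ln(B/\eta)-1$.
\end{proof}

\section{Sharp Logvinenko-Sereda theorem for vector-valued functions}\label{sec:LS}
Our main result reads as follows.

\begin{theorem}\label{thm:LS}
There is $C_d>0$, depending only on $d$, with the following property. Let $K\subseteq\R^d$ be compact and non-empty, $Q$ a window and $\tau=\tau(K,Q)$. Then for every Banach space $X$, every $p\in[1,\infty]$, every $f\in L^p(\R^d;X)$ with $\spt\F f\subseteq K$, every $\rho\in(0,1]$ and every $(\rho,Q)$-thick set $E$,
\[
\|\Eins_Ef\|_p\ge\rho^{\frac{\tau}{2\pi}+\frac1p}\Bigl(2+\ln\frac1\rho\Bigr)^{-C_d(1+\tau)}\|f\|_p .
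\]
\end{theorem}

Since $\Lambda\le2/\rho$, this contains Theorem~\ref{thm:old}. The matching examples refine those of \cite{Kov} and \cite[Proposition~1]{OU}.

\begin{proposition}\label{prop:sharp}
Let $K$ be compact and convex with non-empty interior, and let $Q$ be a window. Let $\kappa\in(0,1]$ and $n\in\N_0$ satisfy $2\pi(1+\kappa)n<\tau(K,Q)$. Then for all $p\in[1,\infty]$ and $\rho\in(0,1]$ there are a $(\rho,Q)$-thick set $E$ and a Schwartz function $f\ne0$ with Fourier support in the interior of $K$ such that
\[
\|\Eins_Ef\|_p\le\bigl(\pi(2/\kappa)^d\rho\bigr)^{n+\frac1p}\|f\|_p .
\]
\end{proposition}

Letting $\tau$ decrease to $2\pi n$, we see that an exponent $a\tau+b$ can be admissible for all $\tau$ only if $2\pi na+b\ge n+1/p$ for all $n\in\N_0$. This forces $a\ge1/(2\pi)$ and $b\ge1/p$. Moreover, let $K$ be as in Proposition~\ref{prop:sharp}, and let $c_{\mathrm{opt}}$ be the infimum of $\|\Eins_Ef\|_p/\|f\|_p$ over all $E$ and $f\neq0$ as in Theorem~\ref{thm:LS}. For fixed $d$ the two results give
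\[
\frac{\ln c_{\mathrm{opt}}}{\tau\ln\rho}\longrightarrow\frac1{2\pi}\qquad(\rho\to0,\ \tau\to\infty),
\]
with no relation between $\rho$ and $\tau$ required, uniformly in $p$, $X$ and the shapes of $K$ and $Q$. For a fixed $\tau$ the exponents in the two results differ by at most one. We do not close this gap, and we do not know whether the logarithmic factor is needed for $d\geq2$.

The constant $C_d$ from our proof grows quickly with $d$. In high dimensions the next estimate may be preferable.

\begin{theorem}\label{thm:free}
There is an absolute constant $C_0\ge1$ such that for every $d$, every Banach space $X$, every $p\in[1,\infty]$, every $f\in L^p(\R^d;X)$ with $\spt\F f\subseteq\Pi_\lambda$ and every $(\rho,L)$-thick set $E$,
\[
\|\Eins_Ef\|_p\ge\Bigl(\frac\rho2\Bigr)^{1/p}\Bigl(\frac{\rho}{C_0}\Bigr)^{26\,L\cdot\lambda}\|f\|_p .
\]
\end{theorem}

\begin{example}
Let $f\in L^2(\R^d)$ belong to the spectral subspace of $-\Delta$ for the interval $[0,\mu^2]$, and let $E$ be $(\rho,L)$-thick. Then $K$ is the Euclidean ball of radius $\mu$, and $\tau=2\mu|L|_2$, where $|L|_2$ is the Euclidean length of $L$. The power of $\rho$ in Theorem~\ref{thm:LS} is $\mu|L|_2/\pi+1/2$, and the factor $|L|_2/\pi$ is optimal.
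\end{example}

The idea behind Theorem~\ref{thm:LS} is to extract a root. If $f$ is scalar and $N$ is slightly larger than $\tau/(2\pi)$, then $f^{1/N}$ formally falls within the range of Beurling's theorem. This root is not holomorphic. We replace it by an entire function $g$ which is square integrable against the weight $|f|^{-2/N}$. By Lemma~\ref{lem:beurling}, $g$ is large on a whole translate of $Q$. On the other hand, if $|f|^{1/N}\le\delta$ on a real set of measure $\rho$ in this translate, then essentially the same bound holds on a complex set of volume about $\rho^2$. Integrability then forces $\rho^2/\delta^2$ to be bounded, up to logarithms.

The next two propositions provide the function $g$ and the complex set. The proofs of Theorems~\ref{thm:LS} and \ref{thm:free} are given in the appendices. The first proposition is a quantitative form of the H\"ormander-Bombieri construction \cite{Bom,Hor}, and its proof is standard.

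\begin{proposition}\label{prop:L2}
Assume \eqref{eq:john}. Let $\varphi$ be plurisubharmonic on $\C^d$ with $\varphi(0)>-\infty$, and let $\varepsilon\in(0,1]$. Then there is an entire function $g$ with $g(0)=1$ such that
\begin{equation}\label{eq:L2}
\int_{\C^d}|g|^2\e^{-2\varphi-2\varepsilon|\imag z|_Q}\le C\varepsilon^{-2d-4}\e^{-2\varphi(0)},
\end{equation}
and, for all $z\in\C^d$ and $r\in(0,1]$,
\begin{equation}\label{eq:pointwise}
|g(z)|\le Cr^{-d}\varepsilon^{-d-2}\exp\Bigl(\sup_{|w-z|\le r}\varphi(w)-\varphi(0)+\varepsilon|\imag z|_Q\Bigr).
\end{equation}
\end{proposition}

The second proposition serves as a uniform substitute for the inequality between real and complex log canonical thresholds, for which see \cite{Sai}. It is in the spirit of the holomorphic parametrizations in \cite{BN}. We need only one chart, and this allows an elementary proof. We write $J_\Psi$ for the complex Jacobian determinant of $\Psi$.

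\begin{proposition}\label{prop:chart}
Let $D\ge1$, let $P\ne0$ be a polynomial on $\C^d$ of degree at most $D$, and let $\Omega\subseteq[-1,1]^d$ be measurable with $|\Omega|\ge\rho$, where $\rho\in(0,1]$. Then there is an injective holomorphic map $\Psi\colon\D^d\to3\D^d$ such that
\[
\Psi(0)\in\Omega,\qquad P\circ\Psi\text{ has no zeros},\qquad|J_\Psi|\ge\rho\,(D\Lambda)^{-C}\text{ on }\D^d .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
The Ohsawa-Takegoshi theorem \cite{OT}, used to extend from the origin, provides a holomorphic function $g_0$ on $\D^d$ with $g_0(0)=1$ and $\int_{\D^d}|g_0|^2\e^{-2\varphi}\le C\e^{-2\varphi(0)}$. Fix $\chi\in C_c^\infty(\D^d)$ with $\chi=1$ on $\frac12\D^d$.

By \cite[Theorem~4.4.2]{Hor}, for each plurisubharmonic $W$ on $\C^d$ and each $\bar\partial$-closed $(0,1)$-form $\beta$ with $\int|\beta|^2\e^{-W}<\infty$, the equation $\bar\partial v=\beta$ has a solution with $\int|v|^2\e^{-W}(1+|z|)^{-4}\le C\int|\beta|^2\e^{-W}$. We take $\beta=g_0\bar\partial\chi$ and $W=2\varphi+2d\ln|z|$, and obtain
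\[
\int_{\C^d}|v|^2\e^{-2\varphi}|z|^{-2d}(1+|z|)^{-4}\le C\e^{-2\varphi(0)} .
\]
Near the origin $v$ is holomorphic, $\varphi$ is bounded above, and $|z|^{-2d}$ is not integrable. Hence $v(0)=0$. So $g_1=\chi g_0-v$ is entire, $g_1(0)=1$, and $\int|g_1|^2\e^{-2\varphi}(1+|z|)^{-2d-4}\le C\e^{-2\varphi(0)}$. By \eqref{eq:psi}, the function $g(z)=g_1(z)\psi(\varepsilon z)$ satisfies \eqref{eq:L2}. The sub-mean value inequality for $|g|^2$ on the polydisc $\{|w-z|\le r\}$ then gives \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chart}]
We use induction on $d$. The case $d=0$ is trivial, with the conventions that $\C^0$ is a point of measure one and that an empty determinant is $1$. Let $d\ge1$ and write $z=(z',\zeta)\in\C^{d-1}\times\C$. We may assume that $\Omega$ is a Borel set.

\emph{Step 1: the base.} We replace $P$ by the product of the distinct irreducible factors of $(\zeta^2-4)P$, which only enlarges the zero set. Its degree $n$ in $\zeta$ satisfies $2\le n\le D+2$. Let $R(z')$ be the resultant of $P$ and $\partial_\zeta P$ with respect to $\zeta$. Up to sign, $R$ is the leading coefficient times the discriminant. It has degree at most $2(D+2)^2$, and $R\ne0$ because $P$ is square-free. Wherever $R(z')\ne0$, the polynomial $P(z',\cdot)$ has exactly $n$ roots, all simple.

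For $\mu>0$ let $\Omega_\mu$ be the set of $x'\in[-1,1]^{d-1}$ whose slice $\{t:(x',t)\in\Omega\}$ has measure greater than $\mu$. Then
\[
\rho\le\int_0^2|\Omega_\mu|\diff\mu\le\frac\rho2+\int_{2^{-d}\rho}^2\mu|\Omega_\mu|\frac{\diff\mu}{\mu}.
\]
We can thus fix $\mu\in[2^{-d}\rho,2]$ such that $\rho'=2^{1-d}|\Omega_\mu|\in(0,1]$ satisfies
\begin{equation}\label{eq:pigeon}
\mu\rho'\ge c\rho/\Lambda .
\end{equation}
In particular $\Lambda(\rho')\le C\Lambda$. The induction hypothesis for $R$ and $\Omega_\mu$ yields an injective holomorphic map $\Phi\colon\D^{d-1}\to3\D^{d-1}$ such that $\Phi(0)\in\Omega_\mu$, the function $R\circ\Phi$ has no zeros, and $|J_\Phi|\ge\rho'(D\Lambda)^{-C}$.

\emph{Step 2: the roots.} As $\D^{d-1}$ is simply connected, the roots of $P(\Phi(w'),\cdot)$ are given by holomorphic functions $\alpha_1,\dots,\alpha_n$ on $\D^{d-1}$, which are distinct at every point. Two of them are the constants $\pm2$, and so the others omit these two values.

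Put $r=\mu/(2n)\le1/2$. Since $\Phi(0)\in\Omega_\mu$, there is $t\in[-1,1]$ with $(\Phi(0),t)\in\Omega$ and
\[
\delta_j:=|t-\alpha_j(0)|\ge r\qquad(j=1,\dots,n).
\]
Number the roots so that $\delta_1$ is minimal. Then $\delta_1\le2$ and $|\alpha_1(0)|\le3$. We let the point $t$ move together with this nearest root, by setting
\[
b(w')=t+\alpha_1(w')-\alpha_1(0).
\]
We claim that for some $s\in(0,1)$ with $s\ge c/(D\Lambda)$,
\begin{equation}\label{eq:claim}
|b(w')|\le2\quad\text{and}\quad|b(w')-\alpha_j(w')|\ge r/2\qquad(|w'|\le s,\ j=1,\dots,n).
\end{equation}

By Schottky's theorem there is an absolute constant $B\ge100$ such that $|\alpha_j|\le B/2$ on $\frac12\D^{d-1}$ whenever $|\alpha_j(0)|\le10$. The Schwarz lemma gives $|b-t|\le1$, hence $|b|\le2$, for $|w'|\le c$. For the second inequality in \eqref{eq:claim} there are three cases.

If $j=1$, then $|b-\alpha_1|=\delta_1\ge r$.

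If $|\alpha_j(0)|>10$, then $1/(\alpha_j-2)$ omits $0$ and $-1/4$, and has modulus at most $1/8$ at the origin. By Schottky's theorem and the Schwarz lemma its modulus is at most $1/7$ for $|w'|\le c$. There we have $|\alpha_j|\ge5$, and so $|b-\alpha_j|\ge3$.

If $j\ne1$ and $|\alpha_j(0)|\le10$, consider $h=\alpha_1-\alpha_j$. This function is zero-free and bounded by $B$ on $\frac12\D^{d-1}$. The minimality of $\delta_1$ gives $|h(0)|\le2\delta_j\le22\le B/\e$. Lemma~\ref{lem:harnack}, applied to $h(\cdot/2)$, shows that $|h|\le2\e\delta_j$ for $|w'|\le s_0:=1/(4\ln(B/r))$. By the Schwarz lemma, $|h-h(0)|\le(2\e+2)\delta_j/16\le\delta_j/2$ for $|w'|\le s_0/16$. For these $w'$,
\[
|b-\alpha_j|=|t-\alpha_j(0)+h-h(0)|\ge\delta_j/2\ge r/2 .
\]
Since $\ln(B/r)\le CD\Lambda$, the claim holds with $s=\min\{c,s_0/16\}$.

\emph{Step 3: the chart.} Define
\[
\Psi(w',w_d)=\bigl(\Phi(sw'),\,b(sw')+rw_d/2\bigr).
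\]
This map is injective and holomorphic, and $\Psi(0)=(\Phi(0),t)\in\Omega$. By \eqref{eq:claim} it takes values in $3\D^d$ and avoids the zeros of $P$. Its Jacobian matrix is block triangular, so \eqref{eq:pigeon} gives
\[
|J_\Psi(w)|=s^{d-1}|J_\Phi(sw')|\frac{\mu}{4n}\ge\mu\rho'(D\Lambda)^{-C}\ge\rho\,(D\Lambda)^{-C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $\eta=\pi(2/\kappa)^d\rho$. We may assume $\eta<1$ and $n+1/p>0$, since otherwise $E=\R^d$ works. By the hypothesis and convexity there are $\xi_0,\theta\in\R^d$ such that $\xi_0$ and $\xi_0+n\theta$ are interior points of $K$ and $\max_{x\in Q}\theta\cdot x=\pi(1+\kappa)$. Let
\[
E=\{x\in\R^d:\dist(\theta\cdot x,2\pi\Z)\le\eta\},\qquad\beta=\kappa/(1+\kappa)\ge\kappa/2 .
\]
On $(1-\beta)Q$ the function $\theta\cdot x$ takes all values in $[-\pi,\pi]$. Given $a\in\R^d$, we can thus choose $x\in a+(1-\beta)Q$ with $\theta\cdot x\in2\pi\Z$, and then $x+\beta Q\subseteq a+Q$. By the Brunn-Minkowski inequality, the distribution of $\theta\cdot y$ for $y\in\beta Q$ has an even density which is non-increasing on $[0,\infty)$. It is supported in $[-\pi,\pi]$. Hence $|E\cap(a+Q)|\ge(\eta/\pi)\beta^d|Q|\ge\rho|Q|$, and $E$ is $(\rho,Q)$-thick.

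Let $h(s)=(\e^{\ii s}-1)^n$ and $f_\varepsilon(x)=\e^{\ii\xi_0\cdot x}h(\theta\cdot x)\psi(\varepsilon x)$. For small $\varepsilon>0$ the Fourier support of $f_\varepsilon$ lies in the interior of $K$. By periodicity,
\[
\lim_{\varepsilon\to0}\frac{\|\Eins_Ef_\varepsilon\|_p}{\|f_\varepsilon\|_p}=\frac{\|h\|_{L^p(-\eta,\eta)}}{\|h\|_{L^p(-\pi,\pi)}} .
\]
We have $|h|\le\eta^n$ on $[-\eta,\eta]$, $|h(s)|\ge1$ for $\pi/3\le|s|\le\pi$, and $|h(\pi)|=2^n$. So the limit is strictly smaller than $\eta^{n+1/p}$, and we take $f=f_\varepsilon$ with $\varepsilon$ small.
\end{proof}

\section{Control theory for normally elliptic operators on Banach spaces}\label{sec:control}
\subsection{The semigroup}
Let $A=\sum_\alpha a_\alpha(-\ii\nabla)^\alpha$ be a differential operator of order $m\ge1$ with constant coefficients $a_\alpha\in\mathcal L(X)$ and principal symbol $a_m$. It is called \emph{normally elliptic} if $z+a_m(\xi)$ is invertible for all Euclidean unit vectors $\xi$ and all $z$ in the closed right half-plane, and $(1+|z|)\|(z+a_m(\xi))^{-1}\|$ is bounded for these $\xi$ and $z$. The spectra of both $a_m(\xi)$ and $a_m(-\xi)$ then lie in the open right half-plane. Therefore $m$ is even, and in particular $m\ge2$.

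Let $p\in[1,\infty)$, and let $A_p$ be the part of $A$ in $\mathcal X^p$. We use two facts from \cite[Lemmas~4.7 and~4.9]{BT}. First, $-A_p$ generates a $C_0$-semigroup $(V_t)_{t\ge0}$ of Fourier multipliers. Second, there are Fourier multipliers $P_\mu$ with smooth scalar symbols $\chi_\mu$ supported in $[-\mu,\mu]^d$, and constants $c_1,c_2,\mu_*>0$, such that
\begin{equation}\label{eq:diss}
\|V_t(I-P_\mu)\|=\|(I-P_\mu)V_t\|\le c_1\e^{-c_2t\mu^m}\qquad(t\ge0,\ \mu\ge\mu_*).
\end{equation}

\subsection{Sweeping onto a thick set}
The next lemma moves a function onto $E$ without changing its low frequencies. This is balayage in the sense of Beurling \cite{Beu}. The operator has a scalar kernel, which is why no assumption on $X$ is needed.

\begin{lemma}\label{lem:sweep}
Let $E$ be $(\rho,Q)$-thick. There is $c_3>0$, depending only on $d$, $\rho$ and $Q$, such that for each $\mu\ge1$ there is $R_\mu\in\mathcal L(\mathcal X^p)$ with
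\[
R_\mu=\Eins_ER_\mu,\qquad P_\mu R_\mu=P_\mu,\qquad\|R_\mu\|\le\e^{c_3\mu}.
\]
\end{lemma}
\begin{proof}
In this proof constants may also depend on $\rho$ and $Q$. Let $\omega(x)=(1+|x|)^{-d-2}$, and let $\mathcal S_\mu$ be the space of scalar Schwartz functions with Fourier support in $[-\mu,\mu]^d$. We use the pointwise form of Theorem~\ref{thm:LS}, which is Lemma~\ref{lem:A3} below, with exponent $1$. The change of variables leading to \eqref{eq:john} alters $\omega$ only by a bounded factor, so
\[
|F(x)|\le\e^{C\mu}\int_E|F(y)|\,\omega(y-x)\diff y\qquad(F\in\mathcal S_\mu,\ x\in\R^d).
\]
By the Hahn-Banach theorem in $L^1(E)$, for each $n\in\Z^d$ there is a measurable function $k_n$ with $|k_n(y)|\le\e^{C\mu}\Eins_E(y)\omega(y-n/\mu)$ and $F(n/\mu)=\int k_nF$ for all $F\in\mathcal S_\mu$.

Choose $\phi$ such that $\F\phi$ is smooth, supported in $[-2,2]^d$ and equal to $1$ on $[-1,1]^d$. Poisson summation gives $F(x)=\sum_nF(n/\mu)\phi(\mu x-n)$ for $F\in\mathcal S_\mu$. Put $k(x,y)=\sum_n\phi(\mu x-n)k_n(y)$. Since $\omega(y-n/\mu)\le\omega(y-x)(1+|\mu x-n|)^{d+2}$, we get
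\[
|k(x,y)|\le\e^{C\mu}\Eins_E(y)\,\omega(y-x),\qquad\int k(x,y)F(y)\diff y=F(x)\quad(F\in\mathcal S_\mu).
\]
Define $R_\mu v(y)=\int k(x,y)v(x)\diff x$. This function vanishes outside $E$, and Young's inequality gives the norm bound. For $a\in\R^d$ the function $F=(\F^{-1}\chi_\mu)(a-\cdot)$ belongs to $\mathcal S_\mu$. By Fubini's theorem, $P_\mu R_\mu v(a)=\int FR_\mu v=\int Fv=P_\mu v(a)$.
\end{proof}

\subsection{Null-controllability}
The mild solution of \eqref{eq:control} is $y(t)=V_ty_0+\int_0^tV_{t-s}\Eins_Eu(s)\diff s$.

\begin{theorem}\label{thm:control}
Let $X$ be any Banach space, $p\in[1,\infty)$, $A$ normally elliptic, $E$ a $(\rho,Q)$-thick set and $T>0$. Then there is a bounded linear map $\mathcal X^p\to L^\infty([0,T];\mathcal X^p)$, $y_0\mapsto u$, such that the mild solution of \eqref{eq:control} satisfies $y(T)=0$. In particular, \eqref{eq:control} is null-controllable in $L^r([0,T];\mathcal X^p)$ for every $r\in[1,\infty]$.
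\end{theorem}
\begin{proof}
Let $M=\sup_{t\le T}\|V_t\|$. For $j\in\N_0$ put $t_j=(1-2^{-j})T$, $T_j=2^{-j-2}T$ and $\mu_j=2^j\mu_0$, where $\mu_0\ge\max\{1,\mu_*\}$ is chosen below. Note that $t_{j+1}=t_j+2T_j$. Given $y_j=y(t_j)$, we set
\[
u(t_j+s)=-T_j^{-1}R_{\mu_j}V_sy_j\quad(0\le s<T_j),\qquad u(t_j+s)=0\quad(T_j\le s<2T_j).
\]
Then $u=\Eins_Eu$ is linear in $y_0$, and
\[
y_{j+1}=\frac1{T_j}\int_0^{T_j}V_{2T_j-s}(I-R_{\mu_j})V_sy_j\diff s .
\]
By Lemma~\ref{lem:sweep} we have $I-R_{\mu_j}=(I-P_{\mu_j})(I-R_{\mu_j})$. Also $T_j\mu_j^m\ge T\mu_0\mu_j/4$, because $m\ge2$. Hence \eqref{eq:diss} gives
\[
\|y_{j+1}\|_p\le2c_1M\e^{(c_3-c_2T\mu_0/4)\mu_j}\|y_j\|_p\le\e^{-(c_3+1)\mu_{j+1}}\|y_j\|_p
\]
for all $j$, once $\mu_0$ is large enough. It follows that $\|y_j\|_p\le\e^{-(c_3+1)\mu_j}\|y_0\|_p$ for $j\ge1$. On $[t_j,t_{j+1})$ we have $\|u(t)\|_p\le MT_j^{-1}\e^{c_3\mu_j}\|y_j\|_p$, which is at most a constant times $\|y_0\|_p$, uniformly in $j$. So $u$ is bounded, $y$ is continuous on $[0,T]$, and $y(T)=\lim_jy_j=0$.
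\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:LS}}
We assume \eqref{eq:john} and let $E$ be $(\rho,Q)$-thick. Translates of $E$ are $(\rho,Q)$-thick as well. The first lemma already has the sharp power of $\rho$, but loses a factor $N^{CN}$.

\begin{lemma}\label{lem:A1}
Let $N\ge1$ be real, and let $f\colon\C^d\to\C$ be entire with $|f(z)|\le\exp(\frac\pi2N|\imag z|_Q)$ and $\sup_{\R^d}|f|=1$. Then
\[
\sup_E|f|\ge\bigl(\rho\,(N\Lambda)^{-C}\bigr)^N .
\]
\end{lemma}
\begin{proof}
Suppose that $|f|\le\delta^N$ on $E$ for some $\delta\in(0,\rho]$, and put $\Theta=N(2+\ln(1/\delta))\ge\Lambda$. We claim that
\begin{equation}\label{eq:rhodelta}
\rho\le\delta\,\Theta^{C_2}
\end{equation}
with $C_2$ depending only on $d$. This implies the lemma. Indeed, for $\delta=\rho(N\Lambda)^{-\ell}$ with $\ell\ge1$ we have $\Theta\le \ell(N\Lambda)^2$, so \eqref{eq:rhodelta} would give $(N\Lambda)^{\ell-2C_2}\le \ell^{C_2}$. As $N\Lambda\ge2$, this fails for a large $\ell$ depending only on $d$.

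\emph{Step 1: a substitute for the root.} After a translation, $|f(0)|\ge1/\e$. Let
\[
\varepsilon=\frac1\Theta,\qquad\varphi=\frac{1-\varepsilon}{N}\ln|f|,\qquad\sigma=(1-\varepsilon)\frac\pi2+\varepsilon\le\frac\pi2-\frac\varepsilon2 .
\]
Then $\varphi(0)\ge-1$. Proposition~\ref{prop:L2}, with $r=1$, provides an entire function $g$ with $g(0)=1$ and
\begin{equation}\label{eq:g}
\int_{\C^d}|g|^2\e^{-2\varphi-2\varepsilon|\imag z|_Q}\le\Theta^C,\qquad|g(z)|\le\Theta^C\e^{\sigma|\imag z|_Q}.
\end{equation}
The weight in this integral is bounded below on the tube $\{|\imag z|\le1\}$. So $g$ is square integrable there, and by the sub-mean value inequality $g(x)\to0$ as $x\to\infty$ in $\R^d$. Thus $|g|$ attains its maximum over $\R^d$ at some point $a$, and $|g(a)|\ge1$. For $x\in Q$, Lemma~\ref{lem:beurling} applies to $\zeta\mapsto g(a+\zeta x)$ and gives $|g(a+x)|\ge\cos\sigma\ge\varepsilon/4$.

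The values at the origin are no longer needed, and \eqref{eq:g} is invariant under real translations. We translate $f$, $g$ and $E$ so that $a=0$. Then
\begin{equation}\label{eq:glarge}
|g|\ge1/(4\Theta)\quad\text{on }Q .
\end{equation}

\emph{Step 2: a complex set on which $f$ is small.} We have $|f|\le\e^{CN}$ on $6\D^d$. By Cauchy's estimate, the homogeneous part of degree $j$ of the Taylor series of $f$ is bounded by $2^{-j}\e^{CN}$ on $3\D^d$. Truncating the series, and adding a small constant if necessary, we obtain a polynomial $P\ne0$ of degree at most $C\Theta$ with
\[
|f-P|\le\delta^N\quad\text{on }3\D^d .
\]
We apply Proposition~\ref{prop:chart} to $P$ and the set $E\cap Q$, which has measure at least $c\rho$. This gives a chart $\Psi$ with $\Psi(0)\in E\cap Q$ and $|J_\Psi|\ge\rho\,\Theta^{-C}$.

The function $P\circ\Psi$ is zero-free, is bounded by $\e^{CN}$, and has modulus at most $2\delta^N$ at the origin. By Lemma~\ref{lem:harnack},
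\[
|f(\Psi(w))|\le(2\e+1)\delta^N\le7\delta^N\qquad(|w|\le c/\Theta).
\]
By \eqref{eq:g} we have $|g\circ\Psi|\le\Theta^C$ on $\D^d$. Together with \eqref{eq:glarge} and the Schwarz lemma, this gives $|g(\Psi(w))|\ge1/(8\Theta)$ for $|w|\le\Theta^{-C}$. Choose $s=\Theta^{-C}$ so that both estimates hold for $|w|\le s$, and let $U=\Psi(s\D^d)\subseteq3\D^d$. Since $\delta^{-\varepsilon}\le\e$,
\[
\e^{\varphi}\le7\e\,\delta\quad\text{and}\quad|g|\ge1/(8\Theta)\qquad\text{on }U .
\]
As $\Psi$ is injective, the $2d$-dimensional volume of $U$ equals $\int_{s\D^d}|J_\Psi|^2\ge\rho^2\Theta^{-C}$. Restricting the integral in \eqref{eq:g} to $U$ now gives $\rho^2\delta^{-2}\le\Theta^C$, which is \eqref{eq:rhodelta}.
\end{proof}

To remove the loss in $N$ we pass to plurisubharmonic functions, for which the problem is homogeneous. Following the idea of Demailly's approximation theorem \cite{Dem}, we then return to an entire function whose type is of order $\Lambda$.

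\begin{lemma}\label{lem:A2}
Let $u$ be plurisubharmonic on $\C^d$ with $u(z)\le\frac\pi2|\imag z|_Q$ and $\sup_{\R^d}u=0$. Then
\[
\sup_Eu\ge\ln\rho-C\ln\Lambda .
\]
\end{lemma}
\begin{proof}
After a translation, $u(0)\ge-1$. Suppose that $u\le-t$ on $E$ for some $t\ge1$. We have to show that $t\le\ln(1/\rho)+C\ln\Lambda$.

\emph{Step 1: the bound persists near most points of $E$.} The function $v=\max\{u+t,0\}$ is plurisubharmonic, vanishes on $E$, and satisfies $0\le v(z)\le t+\frac\pi2|\imag z|_Q$. For $h\in\R^d$ we have $Q+h\subseteq(1+d|h|)Q$, so $|(Q+h)\setminus Q|\le C\min\{1,|h|\}\le C|h|^{1/2}$. Hence, for every $a\in\R^d$,
\[
\int_{a+Q}v(x+h)\diff x\le\int_{a+Q}v(x)\diff x+Ct|h|^{1/2}.
\]
Let $r\in(0,1]$, and let $\alpha,\beta\in\R^d$ with $|\alpha|,|\beta|\le2r$. We combine \eqref{eq:poisson} with the last inequality for $h=\alpha+s\beta$. Since $(1+|s|)^{1/2}/(1+s^2)$ is integrable, we get
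\[
\int_{a+Q}v(x+\alpha+\ii\beta)\diff x\le\int_{a+Q}v(x)\diff x+Ctr^{1/2}.
\]
Let $v_r(x)$ be the mean of $v$ over the torus $\{z:|z_j-x_j|=2r\text{ for all }j\}$. Then $v_r\ge v$, and averaging the last inequality gives $\int_{a+Q}(v_r-v)\le Ctr^{1/2}$. We choose $r=c(\rho/t)^2$, so that the right-hand side is at most $\rho|Q|/2$. As $v=0$ on $E$, Markov's inequality shows that
\[
E'=\{x\in E:v_r(x)\le1\}
\]
is $(\rho/2,Q)$-thick. Since $v\ge0$, the Poisson integral on the polydisc of radius $2r$ gives $v(w)\le3^dv_r(x)$ for $|w-x|\le r$. Therefore
\begin{equation}\label{eq:near}
u(w)\le3^d-t\qquad(x\in E',\ w\in\C^d,\ |w-x|\le r).
\end{equation}

\emph{Step 2: approximation.} Let $g$ be given by Proposition~\ref{prop:L2} for $\varphi=\Lambda u$ and $\varepsilon=1$, and put $N=\Lambda+1$. By \eqref{eq:pointwise} with radius $1$, we have $|g(z)|\le\e^{C\Lambda}\exp(\frac\pi2N|\imag z|_Q)$. Thus $M=\sup_{\R^d}|g|$ is finite, and $M\ge g(0)=1$. By \eqref{eq:poisson}, the function $g/M$ satisfies the hypotheses of Lemma~\ref{lem:A1}. Applying that lemma with the set $E'$, we find
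\[
\sup_{E'}\ln|g|\ge(\Lambda+1)(\ln\rho-C\ln\Lambda).
\]
On the other hand, \eqref{eq:pointwise} with radius $r$ and \eqref{eq:near} give
\[
\sup_{E'}\ln|g|\le C+d\ln(1/r)+\Lambda(3^d-t)+\Lambda\le-\Lambda t+2d\ln t+C\Lambda .
\]
We compare the two estimates and divide by $\Lambda$. Since $\ln(1/\rho)\le\Lambda$, the result is
\[
t\le\ln(1/\rho)+C\ln\Lambda+d\ln t .
\]
This implies $t\le C\Lambda$. Hence $d\ln t\le C\ln\Lambda$, and the assertion follows.
\end{proof}

It remains to bring in $X$ and $p$. Recall that $\omega(x)=(1+|x|)^{-d-2}$.

\begin{lemma}\label{lem:A3}
Let $p\in[1,\infty]$, let $f\in L^p(\R^d;X)$ with $\spt\F f\subseteq K$, and let $\tau=\tau(K,Q)$. Then for all $x_0\in\R^d$,
\[
\|f(x_0)\|_X\le\rho^{-\frac\tau{2\pi}-\frac1p}\Lambda^{C(1+\tau)}\|\Eins_E\,\omega(\cdot-x_0)f\|_p .
\]
\end{lemma}
\begin{proof}
Consider the set
\[
E'=\Bigl\{x\in E:\|f(x)\|_X\le\Bigl(\frac2{\rho|Q|}\Bigr)^{1/p}\|\Eins_{E\cap(x+2Q)}f\|_p\Bigr\}.
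\]
If $x\in a+Q$, then $a+Q\subseteq x+2Q$. By Chebyshev's inequality, $(E\setminus E')\cap(a+Q)$ therefore has measure at most $\rho|Q|/2$; for $p=\infty$ it is a null set. So $E'$ is $(\rho/2,Q)$-thick.

We may assume $f(x_0)\ne0$. Choose $x^*\in X'$ of norm one with $\langle x^*,f(x_0)\rangle=\|f(x_0)\|_X$, and put
\[
F(z)=\langle x^*,f(z)\rangle\,\psi\bigl((z-x_0)/\Lambda\bigr).
\]
This function is bounded on $\R^d$. Its Fourier support lies in $K'=K+\Lambda^{-1}Q^\circ$, and $\tau(K',Q)\le\tau':=\tau+4/\Lambda$. By the symmetry of $Q$ we have $(\xi-\tilde\xi)\cdot y\le\frac12\tau'|y|_Q$ for all $\xi,\tilde\xi\in K'$ and $y\in\R^d$. In view of \eqref{eq:PW}, the plurisubharmonic function
\[
u(z)=\frac\pi{\tau'}\ln\frac{\bigl|F(z)\overline{F(\bar z)}\bigr|}{\|F\|_\infty^2}
\]
satisfies the hypotheses of Lemma~\ref{lem:A2}. On $\R^d$ it equals $(2\pi/\tau')\ln(|F|/\|F\|_\infty)$. We apply that lemma with the set $E'$ and use $\rho^{-1/\Lambda}\le\e$. This gives
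\[
\|f(x_0)\|_X\le\|F\|_\infty\le(\Lambda^C/\rho)^{\frac{\tau'}{2\pi}}\sup_{E'}|F|\le\rho^{-\frac\tau{2\pi}}\Lambda^{C(1+\tau)}\sup_{E'}|F| .
\]
Let $x\in E'$. By \eqref{eq:psi} we have $|\psi((x-x_0)/\Lambda)|\le\Lambda^C\omega(y-x_0)$ for all $y\in x+2Q$. The definition of $E'$ now gives $|F(x)|\le\rho^{-1/p}\Lambda^C\|\Eins_E\,\omega(\cdot-x_0)f\|_p$, which proves the lemma.
\end{proof}

Finally, we take the $L^p$-norm with respect to $x_0$ in Lemma~\ref{lem:A3}, using Fubini's theorem if $p<\infty$. Since $\|\omega\|_{L^p(\R^d)}\le C$ uniformly in $p$, this proves Theorem~\ref{thm:LS}.\qed

\section{Proof of Theorem~\ref{thm:free}}
We rely on two known results.
\begin{itemize}
\item[(K)] \cite[Lemma~1]{Kov} There is an absolute constant $C_1\ge1$ with the following property. Let $\phi\colon\C\to\C$ be entire, with $|\phi(0)|\ge1$ and $|\phi(\zeta)|\le B$ for $|\zeta|\le4$. Let $I\ni0$ be a real interval of length one, and let $\Omega\subseteq I$ have positive measure. Then $\sup_I|\phi|\le(C_1/|\Omega|)^{\log_2B}\sup_\Omega|\phi|$.
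\item[(NSV)] \cite[\S1]{NSV} Let $W$ be a compact convex set of volume one, $S\subseteq W$ closed, and $\eta\in(0,1)$. Let $S_0\subseteq S$ be measurable. Suppose that for each segment $J\subseteq W$ which meets $S_0$, the length of $J\setminus S$ is at most $\eta$ times that of $J$. Then $|S_0|\le|S|^{1/\eta}$.
\end{itemize}
By scaling we may assume $L=(1,\dots,1)$. Let $Q=[-\frac12,\frac12]^d$ and $\tau=\sum_j\lambda_j$, and assume $f\ne0$. For $a\in\R^d$ define
\[
M(a)=\sup_{z\in\C^d,\,|z|\le5}\|f(a+z)\|_X,\qquad G(a)=\exp\int_{a+Q}\ln\|f(x)\|_X\diff x .
\]

\emph{Step 1: global estimates.} We claim that
\begin{equation}\label{eq:MG}
\|M\|_p\le\e^{5\tau/2}\|f\|_p,\qquad\|f\|_p\le\e^{6\tau}\|G\|_p .
\end{equation}
The interpolation formula behind Bernstein's inequality \cite[Chapter~11]{Boa} writes $\partial_jf$ as a series of translates of $f$ whose coefficients have absolute sum $\lambda_j/2$. It holds for $X$-valued $f$, as one sees by applying functionals. Thus $\|\partial^\alpha f\|_p\le(\lambda/2)^\alpha\|f\|_p$, and the first inequality in \eqref{eq:MG} follows from the Taylor series of $f$ at $a$.

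For the second we use a variant of the classical Poisson integral argument, cf.\ \cite{HJ}, in one coordinate at a time. Let $e_j$ be the standard basis vectors, $u_0=\ln\|f\|_X$, and $u_j(z)=\int_{-1/2}^{1/2}u_{j-1}(z+se_j)\diff s$. Each $u_j$ is plurisubharmonic, and $u_j(z)\le\ln\|f\|_\infty+\frac12\sum_i\lambda_i|\imag z_i|$ by \eqref{eq:PW}. On $\R^d$ we have $\e^{u_d}=G$, and $\|\e^{u_j}\|_p\le\|f\|_p<\infty$ by Jensen's inequality. The sub-mean value inequality on the unit circle in the $j$-th variable and \eqref{eq:poisson} give, for $x\in\R^d$,
\[
u_{j-1}(x)\le\frac{\lambda_j}2+\int_\R u_{j-1}(x+se_j)\nu(s)\diff s,\qquad\nu(s)=\frac1{2\pi}\int_0^{2\pi}\frac{|\sin\vartheta|}{\pi|s-\e^{\ii\vartheta}|^2}\diff\vartheta .
\]
Here $\nu$ is a probability density, and $\nu\ge8/(9\pi^2)>1/12$ on $[-\frac12,\frac12]$. So $\nu=\frac1{12}\Eins_{[-1/2,1/2]}+\frac{11}{12}\tilde\nu$ with a probability density $\tilde\nu$. We exponentiate and apply H\"older's inequality. To the factor containing $\tilde\nu$ we then apply the inequalities of Jensen and Minkowski. The result is
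\[
\|\e^{u_{j-1}}\|_p\le\e^{\lambda_j/2}\|\e^{u_j}\|_p^{1/12}\|\e^{u_{j-1}}\|_p^{11/12}.
\]
Hence $\|\e^{u_{j-1}}\|_p\le\e^{6\lambda_j}\|\e^{u_j}\|_p$ for $j=1,\dots,d$, which proves \eqref{eq:MG}.

\emph{Step 2: a local estimate.} Let $\gamma=2+2\log_2(2C_1/\rho)$. Fix $a$ with $G(a)>0$, put $q=G(a)/M(a)\in(0,1]$, and consider
\[
S_0=\{x\in a+Q:\|f(x)\|_X\ge q^2M(a)\},\qquad S=\{x\in a+Q:\|f(x)\|_X\ge q^\gamma M(a)\}.
\]
We show that $|S|\ge1-\rho/2$, arguing as is done for polynomials in \cite[\S2]{NSV}. If $q=1$, then $S=a+Q$. So let $q<1$. The non-negative function $\ln(M(a)/\|f\|_X)$ has mean $\ln(1/q)$ over $a+Q$, whence $|S_0|\ge1/2$.

Let $J\subseteq a+Q$ be a segment containing a point $x\in S_0$. Write $J=x+Ih$, where $I\ni0$ is an interval of length one and $|h|\le1$. Let $x^*\in X'$ be a norming functional for $f(x)$, and set
\[
\phi(\zeta)=\frac{\langle x^*,f(x+\zeta h)\rangle}{q^2M(a)},\qquad\Omega=\{\zeta\in I:x+\zeta h\notin S\}.
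\]
Then $|\phi(0)|\ge1$, $|\phi(\zeta)|\le q^{-2}$ for $|\zeta|\le4$, and $|\phi|\le q^{\gamma-2}$ on $\Omega$. If $|\Omega|>0$, then (K) gives $1\le q^{\gamma-2-2\log_2(C_1/|\Omega|)}$. As $q<1$, this means $|\Omega|\le\rho/2$. Now (NSV) with $\eta=\rho/2$ yields $|S|\ge2^{-\rho/2}\ge1-\rho/2$.

\emph{Step 3: conclusion.} By thickness, $|S\cap E|\ge\rho/2$. With $H(a)=\|\Eins_{E\cap(a+Q)}f\|_p$ we obtain $H(a)\ge(\rho/2)^{1/p}q^\gamma M(a)$, that is,
\[
G(a)\le M(a)^{1-1/\gamma}\bigl((2/\rho)^{1/p}H(a)\bigr)^{1/\gamma}.
\]
This also holds if $G(a)=0$. We take $L^p$-norms in $a$ and use H\"older's inequality, the identity $\|H\|_p=\|\Eins_Ef\|_p$, and \eqref{eq:MG}. It follows that
\[
\|f\|_p\le\e^{9\gamma\tau}(2/\rho)^{1/p}\|\Eins_Ef\|_p .
\]
Since $\e^{9\gamma}=(4C_1/\rho)^{18/\ln2}\le(4C_1/\rho)^{26}$, the theorem holds with $C_0=4C_1$.\qed

\begin{thebibliography}{99}\small
\bibitem{Bae} A.~Baernstein II, An extremal problem for certain subharmonic functions in the plane, \emph{Rev. Mat. Iberoam.} 4 (1988), 199--218.
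\bibitem{Beu} A.~Beurling, Local harmonic analysis with some applications to differential operators, in: \emph{Collected Works}, Vol.~2, Birkh\"auser, 1989.
\bibitem{BN} G.~Binyamini and D.~Novikov, Complex cellular structures, \emph{Ann. of Math.} 190 (2019), 145--248.
\bibitem{Boa} R.~P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{BGST} C.~Bombach, D.~Gallaun, C.~Seifert and M.~Tautenhahn, Observability and null-controllability for parabolic equations in $L_p$-spaces, arXiv:2005.14503.
\bibitem{BT} C.~Bombach and M.~Tautenhahn, A Logvinenko-Sereda theorem for vector-valued functions and application to control theory, arXiv:2401.09159.
\bibitem{Bom} E.~Bombieri, Algebraic values of meromorphic maps, \emph{Invent. Math.} 10 (1970), 267--287.
\bibitem{Dem} J.-P. Demailly, Regularization of closed positive currents and intersection theory, \emph{J. Algebraic Geom.} 1 (1992), 361--409.
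\bibitem{ES} M.~Egidi and A.~Seelmann, An abstract Logvinenko-Sereda type theorem for spectral subspaces, arXiv:2010.11901.
\bibitem{EV} M.~Egidi and I.~Veseli\'c, Scale-free unique continuation estimates and Logvinenko-Sereda theorems on the torus, arXiv:1609.07020.
\bibitem{Fry} A.~E. Fryntov, An extremal problem of potential theory, \emph{Soviet Math. Dokl.} 37 (1988).
\bibitem{HJ} V.~Havin and B.~J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, 1994.
\bibitem{Hor} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{Kac} V.~\`E. Kacnel'son, Equivalent norms in spaces of entire functions, \emph{Mat. Sb.} 92 (1973), 34--54.
\bibitem{Kov} O.~Kovrijkine, Some results related to the Logvinenko-Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3037--3047; arXiv:math/0012186.
\bibitem{LR} G.~Lebeau and L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.
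\bibitem{LS} V.~N. Logvinenko and Ju.~F. Sereda, Equivalent norms in spaces of entire functions of exponential type, \emph{Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en.} 20 (1974), 102--111.
\bibitem{Mar} F.~Marbach, Time-iteration methods for controllability, arXiv:2602.19272.
\bibitem{NSV} F.~Nazarov, M.~Sodin and A.~Volberg, The geometric Kannan-Lov\'asz-Simonovits lemma, dimension-free estimates for volumes of sublevel sets of polynomials, and distribution of zeroes of random analytic functions, arXiv:math/0108212.
\bibitem{OT} T.~Ohsawa and K.~Takegoshi, On the extension of $L^2$ holomorphic functions, \emph{Math. Z.} 195 (1987), 197--204.
\bibitem{OU} A.~Olevskii and A.~Ulanovskii, On Beurling's sampling theorem in $\R^n$, arXiv:1106.0576.
\bibitem{Pan} B.~P. Panejah, Some theorems of Paley-Wiener type, \emph{Soviet Math. Dokl.} 2 (1961), 533--536.
\bibitem{Sai} M.~Saito, On real log canonical thresholds, arXiv:0707.2308.
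\bibitem{ZWD} X.~Zhao, L.~Wei and Z.~Duan, Observability inequalities and the Logvinenko-Sereda theorem for the Dunkl transform, arXiv:2609.28993.
\end{thebibliography}
\end{document}
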